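# Effect of barrier disorder on spin-dependent tunneling: Jullière's formula as an exact thick-barrier law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the conductance per unit area of a three-dimensional, single-band, nonresonant random barrier of $N$ layers equals $\rho_L\rho_R\Lambda^N$, with a relative error that is exponentially small in $N$. The disorder may be arbitrarily weak, and all multiple scattering is retained. Each tunneling density of states $\rho$ depends on one electrode and the barrier, and is strictly positive for every conducting spin channel. Jullière's formula therefore becomes exact, magnetoresistance due to momentum filtering saturates, and that of an altermagnet with a symmetric interface vanishes. For weak disorder we obtain $\rho$ in closed form for electrodes with Fermi surface holes, and show that factorization sets in at a thickness logarithmic in the disorder strength.

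## I. Introduction

The tunneling magnetoresistance (TMR) of junctions with disordered barriers is often well described by Jullière's formula [1], with spin polarizations measured separately for the two electrodes [2]. The formula rests on the assumption that the conductance of each spin channel is a product of a left factor and a right factor. A basic question is why this should be so.

For a thick ideal barrier, Belashchenko *et al.* [3] showed that the transmission factorizes at each lateral wave vector $\mathbf k$. The sum over $\mathbf k$ spoils the product form, and they gave qualitative arguments that strong barrier disorder restores it. Slonczewski [4] derived a product form for disordered electrodes and interfaces within Bardeen's approximation, through first order in the inverse thickness. His derivation requires the middle of the barrier to be free of disorder. Neither approach gives a controlled result for a barrier that is disordered throughout.

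The question also matters for nearly perfect barriers. These select a small region of the Brillouin zone [5], which can make the ballistic TMR grow without bound with thickness [6]. Conservation of $\mathbf k$ also underlies the TMR predicted for altermagnets [7], which formally diverges when the projected Fermi surfaces of the two spins do not overlap [8].

In this paper we solve the thick-barrier problem for the Anderson model with the Fermi level below the spectrum of the barrier. We show that the two paths whose amplitudes multiply in the conductance are bound together by any amount of disorder. Their lowest bound state is nondegenerate, so a thick barrier transmits only one number from each electrode. This gives the factorization, Eq. (14), and Jullière's formula with an exponentially small error, Eq. (15). We then evaluate the factors at weak disorder, Eqs. (24)–(26).

## II. Factorization of the conductance

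**Model.** The barrier consists of $N$ infinite square or triangular lattice layers stacked directly on one another. A bulk site has $\nu=6$ or $8$ neighbors, and the hopping integral is $-1$. The site energies $U_i$, measured from the Fermi level, are spin independent, independent of each other, and identically distributed. The distribution is arbitrary, except that its support has finite extreme points $u_-<u_+$ and

$$b\equiv\nu/u_-<1. \tag{1}$$

Thus the barrier has no states at the Fermi level. We write $\mathbb E$ for the disorder average. Positive constants $C,c$ and $\theta<1$ are independent of thickness and may change from line to line.

Let $H_{[i,j]}$ be the Hamiltonian of the isolated layers $i,\dots,j$. A matrix element of its inverse is a sum over paths, with a positive factor $1/U$ for each visit to a site. The paths of $\ell$ sites starting at a given site have total weight at most $b^\ell$, even if a choice of the next step is included.

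Denote by $X_{[i,j]}$ the block of $H_{[i,j]}^{-1}$ between layers $i$ and $j$. We put $X_N=X_{[1,N]}$, and $X=1$ for an empty slab. Let $a_N$ be the $(1,1)$ block of $H_{[1,N]}^{-1}$, and let $a=a_\infty$. The path bound gives

$$\|X_N\|\le Cb^N,\qquad \|a-a_N\|\le Cb^N. \tag{2}$$

Each spin channel of an electrode acts on the adjacent barrier layer through a bounded retarded self-energy $\Sigma(\mathbf k)$, with $\Gamma=-2\,\mathrm{Im}\,\Sigma\ge0$. This function contains the band structure of the electrode and the interface bonding. We call the channel *conducting* if $\Gamma>0$ on a set of nonzero area. We exclude interface states of zero width at the Fermi level by assuming that

$$D=(1+a\Sigma)^{-1}\ \text{ is bounded uniformly over all } U_i\in[u_-,u_+]. \tag{3}$$

The self-adjoint operator $a^{-1}$ satisfies $a^{-1}\ge1+c$, by comparison with the uniform barrier $U=u_-$. Hence (3) holds at any disorder strength if $\mathrm{Re}\,\Sigma\ge-1$, as for any single-band electrode with unit interlayer and interface hopping. It also holds if $\Gamma\ge c$.

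For bounded operators on a layer that translate together with the disorder, $\tau(Y)=\mathbb E\,Y(0,0)$ is the trace per site. It is cyclic, and the norm $\|Y\|_\tau=\tau(Y^\dagger Y)^{1/2}$ obeys $\|AYB\|_\tau\le\|A\|\,\|Y\|_\tau\|B\|$. With $\mathcal G=(H_{[1,N]}+\Sigma_L+\Sigma_R)^{-1}$, the conductance per site of one spin channel, in units of $e^2/h$, is [9]

$$g_N=\big\|\Gamma_L^{1/2}\,\mathcal G_{1N}\,\Gamma_R^{1/2}\big\|_\tau^2 . \tag{4}$$

By the ergodic theorem, this is also the conductance per site of almost every individual junction of infinite area.

Applying Dyson's equation first to $\Sigma_L$ and then to $\Sigma_R$ gives the exact relation

$$\begin{gathered}\mathcal G_{1N}=J_LX_NJ_R,\qquad J_L=(1+a_N\Sigma_L)^{-1},\\ J_R=\big[1+\Sigma_R(\check a_N-X_N^T\Sigma_LJ_LX_N)\big]^{-1},\end{gathered} \tag{5}$$

where the check denotes reversal of the order of the layers. By (2) and (3), $J_L$, $J_R$ and $\mathcal G$ are uniformly bounded for large $N$.

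The surface Green's function $F=(a^{-1}+\Sigma)^{-1}=Da$ satisfies $F^\dagger\Gamma F=F\Gamma F^\dagger=-i(F-F^\dagger)$. Consequently the same operator $A=D^\dagger\Gamma D$ describes an electrode on either side:

$$g_N=\tau\big(A_LX_N\check A_RX_N^T\big)+O(b^N)\,\|X_N\|_\tau^2 . \tag{6}$$

**Pairs of paths.** The trace in (6) is a sum over two paths crossing the same random slab. Their mean weight, for initial and final lateral separations $r$ and $r'$, is

$$Z_N(r,r')=\sum_y\mathbb E\,X_N(0,y)X_N(r,y+r'). \tag{7}$$

We regard $Z_N$ as an operator on square-summable functions of $r$, and put $z_N=Z_N(0,0)=\|X_N\|_\tau^2$. The kernel is nonnegative, and it is symmetric because $X_N^T$ and $X_N$ have the same distribution. For nonnegative kernels, an entrywise inequality implies the same inequality for the norms.

A gap between adjacent layers is a *cut* if each of the two paths crosses it exactly once. The parts on the two sides of a cut average independently. Hence $Z_{n+m}\ge Z_nZ_m$ entrywise, and $\|Z_{jn}\|\ge\|Z_n\|^j$. Defining $\Lambda=\limsup\|Z_n\|^{1/n}\in(0,1)$, we obtain $\|Z_n\|\le\Lambda^n$.

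Let $K_n$ be the part of $Z_n$ without cuts, which is also symmetric. Decomposition at all cuts gives

$$\sum_{N\ge0}s^NZ_N=[1-K(s)]^{-1},\qquad K(s)=\sum_{n\ge1}s^nK_n. \tag{8}$$

This renewal method comes from Ornstein–Zernike theory [10]. It has been applied to pairs of walks in a weak random potential in four or more dimensions, where the pair does not bind [11]. Binding of replicas is familiar for directed paths [12], and Zygouras [13] proved that in three dimensions even weak disorder separates the typical and mean decay rates of a walk. We need the full asymptotic form of $Z_N$, including paths that turn back, and we derive it below.

**Pairs without cuts are rare.** Take $n$ random layers, numbered $1,\dots,n$, and attach any number of layers with $U=u_-$ on either side. Let $\tilde K_n$ be the kernel of pairs that cross the whole slab and have no cut between two random layers. We claim that, uniformly in the number of attached layers,

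$$\|\tilde K_n\|\le C(\theta\Lambda)^n. \tag{9}$$

Split each path at its first arrivals in layers $1,\dots,n$. For $1\le j<n$, piece $j$ runs from the first arrival in layer $j$ to the site preceding the first arrival in layer $j+1$. It begins and ends in layer $j$ and stays in layers $\le j$. Pieces $0$ and $n$ are the beginning and the remainder of the path.

Let $\ell_j$ be the combined number of sites in the $j$th pieces of the two paths. For a large integer $L$, let $S$ consist of $n$ and of all $1\le j<n$ with $\ell_j>L$. Choose $\beta<1$ such that $(\ell+1)b^\ell\le C\beta^{2\ell}$.

First fix $S$ and the lengths $\ell_j$ for $j\in S$. Replacing $U$ by $u_-$ bounds the pieces with index $j\in S$ by a nonrandom convolution in $r$ of norm at most $C\beta^{2\ell_j}$. Next consider a maximal run $i,\dots,j$ of indices in $\{1,\dots,n\}\setminus S$. From its last visit to layer $i$ onward, the corresponding part of each path is a crossing of the slab $[i,j]$. What precedes that visit in the run is bounded by a convolution of norm $C$, and so is piece $0$.

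The slabs of different runs are disjoint, so they average independently, each to a kernel $Z_{j-i+1}$. There are at most $|S|$ runs. The contribution therefore has norm at most

$$\Lambda^n\prod_{j\in S}C_1\beta^{2\ell_j},$$

with $C_1$ independent of $L$. Summing over all choices with $\sum_{j\in S}\ell_j\ge n/6$ gives at most

$$C\Lambda^n\beta^{n/6}\big[1+C_1\beta^L/(1-\beta)\big]^n .$$

We fix $L$ so large that this has the form (9).

Now let $\sum_{j\in S}\ell_j<n/6$. Form $\lfloor(n-1)/L\rfloor$ disjoint windows of $L$ consecutive indices in $\{1,\dots,n-1\}$. Discard those that meet an interval $[j-\ell_j,j]$ with $j\in S$. Each interval meets at most $\ell_j/L+2$ windows, and this is at most $3\ell_j/L$ for $j\ne n$. At least $n/(2L)-3$ windows remain.

Call a piece *flat* if it stays in its own layer. If all pieces in a remaining window starting at $i$ are flat, the gap between $i$ and $i+1$ is a cut, because no piece beyond the window is long enough to return to layer $i$.

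Fix the disorder, the set $S$, the pieces with indices in $S\cup\{0\}$, and the endpoints of all other pieces. The sum over those other pieces is then a product over $j$. Each factor is at most $(1-b)^{-2}$. If it is nonzero, it contains a flat pair of weight at least $u_+^{-L}$, obtained by projecting any admissible pair onto layer $j$. Flat pairs thus make up a fraction at least $p=(1-b)^2u_+^{-L}$ of each factor.

It follows that pairs without cuts make up a fraction at most $(1-p^L)^{n/(2L)-3}$ of the weight. The kernel of all pairs has norm at most $C\Lambda^n$, as is seen by splitting each path at its first arrival in layer $n$ and its last visit to layer $1$ up to that time. This proves (9).

The same proof applies when the two paths see independent copies of the disorder. We label the quantities for that problem by "ind."

**The pair is bound.** By (9), $K(s)$ is analytic in a disk of radius larger than $1/\Lambda$. For $0<s<1/\Lambda$, Eq. (8) bounds all powers of $K(s)$, so $\|K(s)\|\le1$. If $\|K(1/\Lambda)\|$ were less than one, (8) would converge at some $s>1/\Lambda$. Therefore $\|K(1/\Lambda)\|=1$, and likewise $\|K^{\rm ind}(1/\Lambda_{\rm ind})\|=1$.

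The latter operator is translation invariant, so it is a convolution with an even probability distribution $q(r)$. This distribution has a finite second moment. Indeed, in the $n$th term, pairs with at most $Mn$ sites contribute $O(n^2\theta^n)$ to that moment. Longer pairs contribute at most $C\Lambda_{\rm ind}^{-n}\sum_{\ell>Mn}\ell^2\beta^{2\ell}$, which is summable in $n$ for large $M$. Thus $0\le1-\hat q(\mathbf k)\le Ck^2$.

Since $\mathbb E\,U^{-i-j}\ge\mathbb E\,U^{-i}\,\mathbb E\,U^{-j}$ for $i,j\ge0$, we have $K_n\ge K_n^{\rm ind}$ entrywise and $\Lambda\ge\Lambda_{\rm ind}$. The entry $K_1(0,0)$ exceeds its counterpart by at least the variance of $1/U$. If $\Lambda$ were equal to $\Lambda_{\rm ind}$, then $K(1/\Lambda)$ would dominate the convolution with $q$ plus $c\,|0\rangle\langle0|$. That operator has an eigenvalue $E>1$, determined by

$$c\int\frac{d\mathbf k}{E-\hat q(\mathbf k)}=1,$$

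where $\int d\mathbf k$ denotes the Brillouin zone average. A solution exists because the integral diverges as $E\downarrow1$, which is the usual mechanism of weak binding in two dimensions [14]. This contradicts $\|K(1/\Lambda)\|=1$. Hence $\Lambda>\Lambda_{\rm ind}$.

Only intersecting paths contribute to $K_n-K_n^{\rm ind}$. Paths with $\ell$ and $\ell'$ sites intersect for at most $\ell\ell'$ relative translations, so the entries of this difference have a finite sum. By (9), $K(s)-K^{\rm ind}(s)$ is then compact. Also $\|K^{\rm ind}(s)\|\le|s|\Lambda_{\rm ind}<1$ for $|s|<1/\Lambda_{\rm ind}$.

The analytic Fredholm theorem [15] now shows that $[1-K(s)]^{-1}$ is meromorphic in a disk of radius larger than $1/\Lambda$. Its poles are the points where $K(s)$ has eigenvalue one.

The operator $K(1/\Lambda)$ is symmetric, has norm one, and has strictly positive entries, since $K_1$ does. So one belongs to its spectrum and is an isolated eigenvalue. By the Perron–Frobenius argument it is simple, with a strictly positive eigenfunction $\psi$. Exchanging the two paths shows that $\psi$ is even.

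There is no other pole on the circle $|s|=1/\Lambda$. To see this, note that $K(s)f=f$ implies $|f|\le K(1/\Lambda)|f|$, and the scalar product with $\psi$ forces equality. All terms $s^nK_n(r,r')f(r')$ then have the phase of $f(r)$. The term with $n=1$ and $r'=r$ gives $s>0$.

The eigenvalue has a positive derivative in $s$ at $1/\Lambda$, so the pole is simple. Normalizing $\psi$ by $\sum_nn\Lambda^{-n}\langle\psi|K_n|\psi\rangle=1$ and subtracting the pole from (8), we obtain from Cauchy's estimate

$$\big\|\Lambda^{-N}Z_N-|\psi\rangle\langle\psi|\big\|\le C\theta^N. \tag{10}$$

We shall also need

$$\sum_rZ_N(r,0)\le C\Lambda^N. \tag{11}$$

To prove it, consider the difference of the functions $\Lambda^{-N}Z_N(r,0)$ at consecutive values of $N$. Its absolute sum over $|r|\le MN$ is $O(N\theta^N)$, by (10) and the Schwarz inequality. The sum over $|r|>MN$ is exponentially small for large $M$, by the path bound. Summing over $N$ gives (11).

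**Attaching the electrodes.** The operators $A_L$ and $\check A_R$ are nonlocal and are correlated with the paths. First let $A$ and $B$ be any bounded operators that translate with the disorder and depend only on layers $1,\dots,m$, where $2m<N$.

In $\tau(AX_N\check BX_N^T)$, split the pair at its first and last cuts inside the slab $[m+1,N-m]$. The pairs that have such a cut contribute

$$\sum_{\substack{n,n'>m\\ n+n'\le N}}\ \sum_{r,r'}v_n^A(r)\,Z_{N-n-n'}(r,r')\,v_{n'}^B(-r').$$

Here $v_n^A(r)$ is the mean weight of pairs that cross $[1,n]$, end at $0$ and $r$, and have no cut inside $[m+1,n]$. The weight includes the factor $A(x',x)$ for starting points $x$ and $x'$.

To bound $|v_n^A|$, replace $U$ by $u_-$ in the path weights of the first $m$ layers. The path weights are then independent of $A$. The function $\mathbb E|A(r,0)|$ has $\ell^2$ norm at most $\|A\|$, so (9) gives $\|v_n^A\|\le C\|A\|(\theta\Lambda)^{n-m}$. In the same way, the pairs with no cut contribute at most $C\|A\|\|B\|(\theta\Lambda)^{N-2m}$.

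Inserting (10) and extending the sums over $n$ and $n'$ to infinity, we find

$$\big|\tau(AX_N\check BX_N^T)-\Lambda^N\varphi(A)\varphi(B)\big|\le CN^2\|A\|\|B\|(\theta\Lambda)^{N-2m}, \tag{12}$$

where $\varphi(A)=\sum_{n>m}\Lambda^{-n}\langle\psi|v_n^A\rangle$ and $C$ does not depend on $m$.

Setting $A=B=1$ gives $\varphi(1)=\psi(0)$. Setting only $B=1$ gives

$$\varphi(A)=\frac1{\psi(0)}\lim_{N\to\infty}\Lambda^{-N}\,\tau(AX_NX_N^T). \tag{13}$$

Since $|\tau(AX_NX_N^T)|\le\|A\|z_N$, we have $|\varphi(A)|\le\psi(0)\|A\|$. The limit (13) therefore also exists for norm limits of such operators. We define the *tunneling density of states* of a channel as

$$\rho=\varphi(D^\dagger\Gamma D)\ge0 .$$

Finally, replace $a$ by $a_m$ in (6). This changes $\Lambda^{-N}g_N$ and each $\rho$ by $O(b^m)$. Apply (12) with $m=\lfloor\epsilon N\rfloor$, choosing $\epsilon>0$ so small that $\theta^{1-2\epsilon}\Lambda^{-2\epsilon}<1$. For some $\gamma>0$, the result is

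$$\boxed{\,g_N=\Lambda^N\big[\rho_L\rho_R+O(e^{-\gamma N})\big].\,} \tag{14}$$

The number $\Lambda$ depends only on the barrier. Each $\rho$ depends on the barrier and one electrode, and is the same whichever side that electrode occupies.

## III. Jullière's formula and the tunneling density of states

Jullière's formula has been recovered in several models with barrier disorder. Tsymbal and Pettifor [16] found it in a tight-binding calculation at strong disorder. Mathon and Umerski [17] derived it by assuming loss of coherence across the barrier. Tkachov and Richter [18] obtained it in an eikonal approximation for a high concentration of long-range defects. Saturation of the TMR due to interface disorder was found numerically in Ref. [19].

Equation (14) needs neither strong disorder nor an assumption about phases. To draw conclusions from it, however, we must know that its leading term does not vanish. This is not obvious, because an electrode may have no states at the wave vectors that decay most slowly. We now show that **$\rho>0$ for every conducting channel.**

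Suppose that $\rho=0$. Let $U_1$ denote the energies in the first layer. We have $X_N=a_NX_{[2,N]}$, and the vector $h_N=X_{[2,N]}|0\rangle$ is independent of $U_1$. Equations (2) and (13) give

$$\mathbb E\|\Gamma^{1/2}Fh_N\|_2^2\le\epsilon_N\Lambda^N$$

with positive $\epsilon_N\to0$.

By (10) and (11), $\mathbb E\|h_N\|_2^2$ is of order $\Lambda^N$ and $\mathbb E\|h_N\|_1^2\le C\Lambda^N$. Since $\|h\|_2^2\le\|h\|_1\|h\|_\infty$, the Schwarz inequality gives $\mathbb E\|h_N\|_\infty^2\ge c\Lambda^N$. For each large $N$ there is therefore a configuration of the deeper layers for which

$$\|h_N\|_2^2+\epsilon_N^{-1}\,\mathbb E_{U_1}\|\Gamma^{1/2}Fh_N\|_2^2\le C\|h_N\|_\infty^2 .$$

Translate the configuration and rescale $h_N$ so that its maximum is $h_N(0)=1$. Along a subsequence, the deeper energies converge site by site, and $h_N$ converges weakly to a vector $h\neq0$.

Sitewise convergence of the energies implies strong convergence of $F$ and $F^\dagger$, because all the inverses involved are uniformly bounded. By weak lower semicontinuity of the norm and Fatou's lemma, $\Gamma Fh=0$ for almost every $U_1$ in the limiting configuration. By continuity this holds whenever all first-layer energies belong to $\{u_-,u_+\}$. We keep the deeper layers fixed from now on.

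Changing one first-layer energy $U_x$ by $\delta$ changes $\Gamma Fh$ by

$$-\,\frac{\delta\;\Gamma F|x\rangle\,\langle x|F|h\rangle}{1+\delta F(x,x)} .$$

If $\Gamma Fh$ vanishes at two values of $U_x$, it therefore vanishes on the whole interval $[u_-,u_+]$. Changing one site at a time and then using continuity, we find that $\Gamma Fh=0$ for all $U_1$ with values in $[u_-,u_+]$. Call any vector with this property *dark*.

For a dark $h$, the same formula gives $\Gamma F|x\rangle\langle x|F|h\rangle=0$ for all $x$ and all $U_1$. Both factors are analytic along any segment joining two configurations. So, for each $x$, one of the two factors vanishes identically.

Let $\mathcal V$ be the closed span of the dark site vectors $|x\rangle$. We have just shown that $F$ maps every dark vector into $\mathcal V$. Hence $\mathcal V\ne0$ and $F\mathcal V\subset\mathcal V$. On dark vectors $F^\dagger=F$, because $F-F^\dagger=iF^\dagger\Gamma F$. Thus $\mathcal V$ is invariant under both $F$ and $F^\dagger$, and invertibility gives $F\mathcal V=\mathcal V$.

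It follows that $\Gamma|x\rangle=0$ for some site $x$, which means that $\Gamma(\mathbf k)=0$ almost everywhere. The channel is not conducting, and the claim is proved.

Now suppose that both spin channels of each electrode conduct, and put $P=(\rho^\uparrow-\rho^\downarrow)/(\rho^\uparrow+\rho^\downarrow)$. The parallel and antiparallel conductances are $G_P=g^{\uparrow\uparrow}+g^{\downarrow\downarrow}$ and $G_{AP}=g^{\uparrow\downarrow}+g^{\downarrow\uparrow}$. Equation (14) yields

$$\boxed{\,\mathrm{TMR}\equiv\frac{G_P-G_{AP}}{G_{AP}}=\frac{2P_LP_R}{1-P_LP_R}+O(e^{-\gamma N}),\qquad |P_{L,R}|<1.\,} \tag{15}$$

The TMR therefore saturates at a finite value, whatever selection rules are built into $\Gamma(\mathbf k)$.

The same $P$ is the limiting polarization of the current into any conducting nonmagnetic electrode that obeys (3), since the factor $\rho$ of that electrode cancels. The assumption of an ideal detector made in Ref. [3] is not needed.

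Equation (13) also identifies the averaged density inside the barrier that was anticipated in Ref. [3]. Up to a factor depending only on the barrier, $\rho$ is the mean Fermi-level density of states on the free surface of a thick barrier film grown on the electrode. Indeed, that density equals $\tau(\mathcal G_{1N}^\dagger\Gamma\mathcal G_{1N})/2\pi$ with $\Sigma_R=0$.

## IV. Tunneling from electrodes with Fermi surface holes through a weakly disordered barrier

The constants in (14) depend on the disorder, so that equation alone does not say how thick a nearly clean barrier must be. We now derive a factorization that is uniform in thickness, together with explicit factors.

Write $U_i=\bar u+V_i$ with $\bar u>\nu$ and $V_i=\Delta\xi_i$. The $\xi_i$ have a fixed bounded distribution with mean zero and variance one. A superscript $0$ refers to $\Delta=0$, and constants in this section do not depend on $\Delta$.

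The clean decay factor $\lambda=e^{-\kappa(\mathbf k)}$ satisfies $2\cosh\kappa=\bar u-\sum_{\mathbf d}\cos\mathbf k\cdot\mathbf d$, where $\mathbf d$ runs over in-plane neighbors. The function $\kappa$ has a unique quadratic minimum $\kappa_0$ at $\mathbf k=0$. Moreover, $a^0=\lambda$ and $X_n^0=\lambda^n(1-\lambda^2)/(1-\lambda^{2n+2})$.

We assume that $\Sigma$ is continuous at $\mathbf k=0$ and that $|1+\lambda\Sigma|\ge c$. The latter implies (3) for small $\Delta$. The transmission of a thick clean barrier is $t_Le^{-2\kappa N}t_R$, where

$$t=(1-\lambda^2)A^0,\qquad A^0(\mathbf k)=\frac{\Gamma}{|1+\lambda\Sigma|^2}. \tag{16}$$

Thus $t$ is the surface transmission function of Ref. [3].

We consider two kinds of conducting channel. A channel is *open* if $\Gamma(0)>0$. It is *closed* if $\Gamma$ vanishes near $\mathbf k=0$, as it does when the projected Fermi surface has a hole there. Let $\kappa_*>\kappa_0$ be the essential infimum of $\kappa$ over the wave vectors at which some closed channel has $\Gamma>0$. Define

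$$N_c=\frac{2\ln(1/\Delta)}{\kappa_*-\kappa_0}. \tag{17}$$

We take any sequence with $\Delta\to0$ and $N\ge(1+\epsilon)N_c$, for a fixed $\epsilon>0$. If both channels are open, $\Delta\to0$ and $N\to\infty$ suffice. The sign $\simeq$ denotes equality up to $o(\sqrt{z_N})$ in the norm $\|\cdot\|_\tau$.

**Uniform bounds.** Jensen's inequality, applied to each pair of paths, gives $z_n\ge\int d\mathbf k\,(X_n^0)^2\ge ce^{-2\kappa_0n}/n$. Since $z_N\ge z_nz_{N-n}$,

$$z_{N-n}\le Cn\,e^{2\kappa_0n}z_N,\qquad1\le n\le N. \tag{18}$$

For $n<j$ we have $\mathcal G_{nj}=\mathcal G_{nn}X_{[n+1,j-1]}\mathcal G^>_{jj}$, where $\mathcal G^>$ belongs to the layers beyond $n$ with the right electrode attached. The outer factors are uniformly bounded if $n\le N/2$. Otherwise we use the mirror-image formula. For $n\ge j$ we use $\|\mathcal G\|\le C$ and (18) with its left side equal to $z_0=1$. In all cases

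$$\|\mathcal G_{n,N+1-n'}\|_\tau\le C\sqrt{n+n'}\;e^{\kappa_0(n+n')}\sqrt{z_N}. \tag{19}$$

In the clean junction, the same factorization gives $|\mathcal G^0_{nj}(\mathbf k)|\le C\lambda^{|n-j|}$.

**Concentration at the zone center.** Let $\chi$ project onto the region $\kappa>\kappa_0+\delta$. Apply $\mathcal G=\mathcal G^0-\mathcal G^0V\mathcal G$ to the isolated barrier. By (18) and (19),

$$\|\chi X_N\|_\tau\le Ce^{-(\kappa_0+\delta)N}+C\Delta\sqrt{z_N}\sum_{n\ge1}\sqrt n\,e^{-\delta n}=o(\sqrt{z_N}).$$

The same holds for $X_N\chi$. Therefore, if an operator $Y$ converges in norm to a bounded function $Y^0(\mathbf k)$ that is continuous at zero,

$$YX_N\simeq Y^0(0)X_N\simeq X_NY. \tag{20}$$

This has two consequences. First, $X_N=a_NX_{[2,N]}$ with $a_N\to\lambda$. Using (18) and (20) repeatedly at both ends gives, for fixed $m$,

$$X_N\simeq\tilde X\equiv e^{-2\kappa_0m}X_{[m+1,N-m]}.$$

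The operator $\tilde X$ is independent of the $m$ outermost layers on each side.

Second, for fixed $n$ and $n'$, the layer-by-layer Schrödinger equation expresses $\mathcal G_{n,N+1-n'}$ as $\mathcal G_{1N}$ multiplied on each side by a polynomial in the layer Hamiltonians and the corresponding $\Sigma$. Equations (5) and (20) then give

$$\mathcal G_{n,N+1-n'}\simeq y_n^L\,y_{n'}^R\,X_N. \tag{21}$$

Here $y_{n+1}+y_{n-1}=2y_n\cosh\kappa_0$, with $y_1=[1+e^{-\kappa_0}\Sigma(0)]^{-1}$ and $y_0=-\Sigma(0)y_1$. The solution is

$$y_n=\frac{e^{\kappa_0n}+\zeta e^{-\kappa_0n}}{2\sinh\kappa_0},\qquad \zeta=-\frac{1+e^{\kappa_0}\Sigma(0)}{1+e^{-\kappa_0}\Sigma(0)}. \tag{22}$$

The number $\zeta$ is the reflection amplitude of the slowest evanescent wave at the interface. It is real for a closed channel.

**Evaluation of the conductance.** For two open channels, (20) and (21) give at once $g_N=z_NA_L^0(0)A_R^0(0)[1+o(1)]$.

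For two closed channels, insert into (4) the identity

$$\mathcal G=\mathcal G^0-\mathcal G^0V\mathcal G^0+\mathcal G^0V\mathcal GV\mathcal G^0. \tag{23}$$

The first two terms contribute amplitudes $O(e^{-\kappa_*N})$ and $O(\Delta Ne^{-\kappa_*N})$. Both are $o(\Delta^2\sqrt{z_N})$, by (17) and (18).

The third term is a sum over the layers $n$ and $N+1-n'$ in which $V$ acts. By (19), its summands have norm at most

$$C\Delta^2\sqrt{z_N}\,\sqrt{n+n'}\;e^{-(\kappa_*-\kappa_0)(n+n')}.$$

We may therefore restrict to $n,n'\le m$, take the limit, and let $m\to\infty$ afterward.

By (21), the restricted sum equals $W_L\tilde XW_R+o(\Delta^2\sqrt{z_N})$, where

$$W_L=\sum_{n\le m}y_n^L\,\frac{\Gamma_L^{1/2}\lambda^n}{1+\lambda\Sigma_L}\,V_n .$$

Here $V_n$ is the potential in layer $n$, and $W_R$ is the corresponding expression at the right interface with the factors in reverse order. The operators $W_L$, $\tilde X$ and $W_R$ are independent. Since different sites are uncorrelated, $\mathbb E\,W_L^\dagger W_L$ is the identity times $\Delta^2\sum_{n\le m}(y_n^L)^2\int d\mathbf k\,A_L^0\lambda^{2n}$. The analogous formula holds for $\mathbb E\,W_RW_R^\dagger$.

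If only the left channel is closed, we use $\mathcal G=\mathcal G^0-\mathcal G^0V\mathcal G$ in place of (23) and treat the right side by (20). The same estimates apply with one power of $\Delta$. All cases give

$$\boxed{\,g_N=z_N\,f_Lf_R\,[1+o(1)]\quad\text{as }\Delta\to0,\text{ uniformly in }N\ge(1+\epsilon)N_c,\,} \tag{24}$$

where

$$f_{\rm open}=A^0(0),\qquad f_{\rm closed}=\Delta^2\int d\mathbf k\,A^0(\mathbf k)\,w(\mathbf k). \tag{25}$$

The weight $w=\sum_{n\ge1}\lambda^{2n}y_n^2$ is strictly positive. Summing the geometric series,

$$w=\frac1{4\sinh^2\kappa_0}\left[\frac1{e^{2(\kappa-\kappa_0)}-1}+\frac{2\zeta}{e^{2\kappa}-1}+\frac{\zeta^2}{e^{2(\kappa+\kappa_0)}-1}\right]. \tag{26}$$

Letting $N\to\infty$ in (24) for two identical channels shows that $\rho=\psi(0)f\,[1+o(1)]$.

For the different regime of a fully randomizing barrier with clean interfaces, Ref. [3] proposed $\rho\propto\int d\mathbf k\,t$. Equation (26) shows that weak uniform disorder weights the Brillouin zone unevenly, with a $1/k^2$ enhancement toward its center. The weight also depends on spin through $\zeta$. Interface bonding at $\mathbf k=0$ therefore affects the polarization even when the electrode has no propagating states there.

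**Holes in both spin channels.** This is the geometry found for Co(111) in Ref. [3]. For a clean barrier, the current becomes fully polarized at large thickness in favor of the channel with the smaller hole. With disorder, the factor $\Delta^2$ in (25) cancels, and

$$P\to\frac{\int d\mathbf k\,(A^{0\uparrow}w^\uparrow-A^{0\downarrow}w^\downarrow)}{\int d\mathbf k\,(A^{0\uparrow}w^\uparrow+A^{0\downarrow}w^\downarrow)} .$$

This value lies strictly between $-1$ and $1$ and involves only properties of the clean interface. The limits $\Delta\to0$ and $N\to\infty$ do not commute.

**A hole in one spin channel.** Take identical electrodes with an open majority channel and a closed minority channel, as in Brillouin zone filtering [6]. The TMR saturates at

$$\mathrm{TMR}=\frac{A^{0\uparrow}(0)}{2\Delta^2\int d\mathbf k\,A^{0\downarrow}w^\downarrow}\,[1+o(1)].$$

**Altermagnets.** Suppose that a rotation or reflection of the layer lattice takes $\Sigma^\uparrow$ into $\Sigma^\downarrow$. The disorder distribution has this symmetry, so $\rho^\uparrow=\rho^\downarrow$. By (15), the TMR vanishes exponentially with thickness for every disorder distribution allowed in Sec. II.

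This case also shows that the coefficient in (17) cannot be reduced in general. Take identical altermagnetic electrodes with closed channels and $\Gamma^\uparrow\Gamma^\downarrow=0$, so that the ballistic TMR is infinite. Let $\Delta\to0$ with $N/N_c\to x>0$.

For $x>1$, Eq. (24) gives $\mathrm{TMR}\to0$. For $x<1$, comparison with the uniform barrier $U=u_-$ gives $\sqrt{z_N}\le e^{-(\kappa_0-C\Delta)N}$. The last two terms of (23) then contribute an amplitude $O(\Delta^ce^{-\kappa_*N})$ for some $c>0$. The first term contributes $e^{-\kappa_*N+o(N)}$ in the parallel state and zero in the antiparallel state. Since $e^{o(N)}=\Delta^{o(1)}$,

$$\mathrm{TMR}\to\begin{cases}\infty,&x<1,\\ 0,&x>1.\end{cases} \tag{27}$$

## V. Conclusion

We have proved that any nonzero amount of independent, nonresonant site disorder makes the conductance of a thick single-band barrier factorize with exponential accuracy. The factors are strictly positive, so Jullière's formula holds with polarizations of magnitude less than one. At weak disorder the factors of open and closed channels follow from the clean surface transmission function and one reflection amplitude. They apply beyond a thickness that grows only logarithmically as the barrier is made cleaner.

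The results concern coherent linear response, with the area taken to infinity before the thickness. They do not cover resonant levels in the barrier, interface bands of zero width at the Fermi level, or multiband insulators such as MgO. We have not evaluated Eq. (25) for a particular material.

For barriers to which the model applies, the most direct test is a thickness series with altermagnetic electrodes whose interfaces preserve the symmetry between the spins. When both spin channels have holes at the zone center and do not overlap, the TMR should collapse near $N_c$. Reducing the variance of the disorder by a factor of ten should move the collapse by only about $\ln10/(\kappa_*-\kappa_0)$ layers.

## References

1. M. Jullière, Phys. Lett. A **54**, 225 (1975).
2. R. Meservey and P. M. Tedrow, Phys. Rep. **238**, 173 (1994).
3. K. D. Belashchenko, E. Y. Tsymbal, M. van Schilfgaarde, D. A. Stewart, I. I. Oleynik, and S. S. Jaswal, Phys. Rev. B **69**, 174408 (2004); arXiv:cond-mat/0308268.
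4. J. C. Slonczewski, Phys. Rev. B **71**, 024411 (2005); arXiv:cond-mat/0404210.
5. Ph. Mavropoulos, N. Papanikolaou, and P. H. Dederichs, Phys. Rev. Lett. **85**, 1088 (2000).
6. S. V. Faleev, S. S. P. Parkin, and O. N. Mryasov, Phys. Rev. B **92**, 235118 (2015); S. V. Faleev, O. N. Mryasov, and S. S. P. Parkin, Phys. Rev. B **94**, 174408 (2016).
7. D.-F. Shao *et al.*, Nat. Commun. **12**, 7061 (2021); L. Šmejkal *et al.*, Phys. Rev. X **12**, 011028 (2022).
8. K. Yan *et al.*, arXiv:2604.14776; J. Guo *et al.*, arXiv:2605.18493.
9. C. Caroli, R. Combescot, P. Nozières, and D. Saint-James, J. Phys. C **4**, 916 (1971).
10. J. T. Chayes and L. Chayes, Commun. Math. Phys. **105**, 221 (1986).
11. M. Flury, Ann. Probab. **36**, 1528 (2008); D. Ioffe and Y. Velenik, Ann. Probab. **40**, 714 (2012).
12. M. Kardar, Nucl. Phys. B **290**, 582 (1987); E. Medina and M. Kardar, Phys. Rev. B **46**, 9984 (1992).
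13. N. Zygouras, *Strong disorder in semidirected random polymers*, arXiv:1009.2693.
14. B. Simon, Ann. Phys. (N.Y.) **97**, 279 (1976).
15. M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vol. I (Academic, New York, 1980), Theorem VI.14. If $T(s)$ is analytic and compact on a connected domain and $1-T(s)$ is invertible at one point, then the inverse is meromorphic, with poles where $T(s)$ has eigenvalue one. We apply this to $T=(1-K^{\rm ind})^{-1}(K-K^{\rm ind})$.
16. E. Y. Tsymbal and D. G. Pettifor, Phys. Rev. B **58**, 432 (1998).
17. J. Mathon and A. Umerski, Phys. Rev. B **60**, 1117 (1999).
18. G. Tkachov and K. Richter, Phys. Rev. B **77**, 184427 (2008).
19. J. Mathon and A. Umerski, Phys. Rev. B **74**, 140404(R) (2006).
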